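# Adapting to unknown noise level in sparse deconvolution: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short and self-contained proof of the prediction and localization bounds of Boyer, De Castro and Salmon for the Concomitant Beurling Lasso, under their assumptions. The proof uses a single dual polynomial. It interpolates the phases of the target measure and carries all of the noise outside a subspace whose dimension is proportional to the sparsity. It is built from non-negative trigonometric polynomials that peak at the spikes and sum to at most one. We construct these at separation $1.26/f_c$ by moving a Gram matrix to the identity, one degree at a time. No certificate is imported from the literature, no Rice formula is used, and every numerical inequality can be checked by hand.

# 1 Introduction

## 1.1 Sparse deconvolution with unknown noise

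### 1.1.1 Super-Resolution

The Super-Resolution problem is to recover a finite sum of Dirac masses from its Fourier coefficients of order at most $f_c$. Total variation minimization succeeds when the phases of the masses can be interpolated by a suitable low-pass polynomial of modulus at most one, called a dual certificate. Candès and Fernandez-Granda [6] constructed certificates for spikes separated by $2/f_c$. Fernandez-Granda [9] reached $1.26/f_c$, using a numerically assisted analysis of a tuned kernel. In the noisy case, localization was studied in [1, 8] and near minimax prediction in [12].

### 1.1.2 The Concomitant Beurling Lasso

Boyer, De Castro and Salmon [4] removed the need to know the noise level by estimating it together with the measure. Their proof extends that of Tang, Bhaskar and Recht [12]. It expands the error around each spike and bounds the local moments of orders zero, one and two. This requires three families of interpolating polynomials, with pointwise and $L^1$ estimates quoted from earlier papers. Two applications of the Rice method and a lemma on the Square-root Lasso [14] then control the noise. The later analysis [5] covers general dictionaries, and also relies on both interpolating and derivative certificates.

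## 1.2 Model and contributions

### 1.2.1 Model

Let $\mathbb T=\mathbb R/\mathbb Z$ and $n=2f_c+1$. For a complex measure $\mu$ on $\mathbb T$ and $c\in\mathbb C^n$, set
$$\mathcal F_n(\mu)=\Big(\int_{\mathbb T}e^{-2\pi\imath kt}\,\mu(\mathrm dt)\Big)_{|k|\le f_c},\qquad \mathcal F_n^*(c)(t)=\sum_{|k|\le f_c}c_ke^{2\pi\imath kt}.$$
One observes
$$y=\mathcal F_n(\mu^0)+\varepsilon,\qquad \mu^0=\sum_{j=1}^{s_0}a_j\delta_{t_j},$$
where $s_0\ge1$ and the $a_j$ are non-zero complex numbers. The real and imaginary parts of $\varepsilon$ are independent $\mathcal N_n(0,\sigma_0^2\,\mathrm{Id})$ vectors, and $\sigma_0>0$ is unknown. The Concomitant Beurling Lasso (CBLasso) is any solution
$$(\hat\mu,\hat\sigma)\in\operatorname*{arg\,min}_{\mu,\ \sigma\ge0}\ \frac{\|y-\mathcal F_n(\mu)\|_2^2}{2n\sigma}+\frac\sigma2+\lambda\|\mu\|_{\rm TV}.\tag{1}$$
As in [4], the first term at $\sigma=0$ is $0$ if $y=\mathcal F_n(\mu)$ and $+\infty$ otherwise.

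### 1.2.2 Contributions

We prove Theorems 1 and 2 of [4] from first principles, with two simplifications.

The first is statistical. We remove from the noise a component of dimension $O(s_0)$, chosen so that the remaining noise polynomial is flat at the spikes. This polynomial can then be added to the certificate, and one optimality inequality gives both theorems. The local moments and the derivative certificate are no longer needed. Projecting the noise on a small subspace is an idea of Dalalyan, Hebiri and Lederer [7] for the Lasso. Bounding a denoising error by the distance from the noise to a scaled subdifferential is also known; see Oymak and Hassibi [11].

The second concerns the certificate. We obtain it from a partition of unity (Proposition 3), which we have not found in the literature. The construction borrows two tools.

- The Gram matrix update of Lemma 6 comes from the semidefinite description of quantum query algorithms by Barnum, Saks and Szegedy [2]. Applying it in many small steps with one fixed correction is inspired by Belovs and Yolcu [3].
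- The matrix inequalities of Lemma 7 are proved by the Beurling–Selberg method [13], which Moitra [10] applied to Vandermonde matrices in Super-Resolution.

We prove what we need of both.

## 1.3 Notation

We write $\mathrm d$ for the distance on $\mathbb T$ and $S=\{t_1,\dots,t_{s_0}\}$. With $\langle c,c'\rangle=\Re(c^*c')$, one has
$$\langle c,\mathcal F_n(\mu)\rangle=\Re\int\overline{\mathcal F_n^*(c)}\,\mathrm d\mu .$$
For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. We use Bernstein's inequality in the following form: a trigonometric polynomial $f$ of degree at most $f_c$ satisfies $\|f^{(l)}\|_\infty\le(\pi n)^l\|f\|_\infty$ for all $l\geq 0$.

# 2 Main results

## 2.1 Standard assumptions

Both assumptions are those of [4].

**Assumption 1** (Sampling rate condition). $\ \lambda\,\dfrac{\|\mu^0\|_{\rm TV}}{\sqrt2\,\sigma_0}\le\dfrac{\sqrt{17}-4}{2}$.

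We only use its consequence $\lambda\|\mu^0\|_{\rm TV}\le\sigma_0/10$.

**Assumption 2** (Separation condition). $\ f_c\ge10^3$, and $\mathrm d(t_i,t_j)\ge1.26/f_c$ for all $i\ne j$.

## 2.2 Prediction error

**Theorem 1.** *There is an absolute constant $C_1$ with the following property. Let Assumptions 1 and 2 hold, and let $\lambda\ge2\sqrt2\sqrt{\log n/n}$. With probability at least $1-129/n$, every solution of (1) satisfies*
$$\frac1n\|\mathcal F_n(\hat\mu-\mu^0)\|_2^2\le C_1\,s_0\,\lambda^2\sigma_0^2 .$$

The statement in [4] takes $\lambda\ge C\sqrt{\log n/n}$ with $C>2\sqrt2$, and has failure probability $C'n^{-\gamma}$, where $C'$ and $\gamma$ may depend on $C$. Theorem 1 contains it, with $\gamma=1$ and with $C'$ independent of $C$. Our constants are large, and we have not tried to reduce them.

## 2.3 Localization and amplitudes estimation

Fix $0<c_1<0.63$. Define the near regions $N_j=\{t:\mathrm d(t,t_j)\le c_1/f_c\}$, which are disjoint, and the far region $F=\mathbb T\setminus\bigcup_jN_j$.

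**Theorem 2.** *There is a constant $C_2$, depending only on $c_1$, such that under the assumptions and on the event of Theorem 1, for every $j$,*

1. $|a_j-\hat\mu(N_j)|\le C_2\,\sigma_0s_0\lambda$,
2. $\int_{N_j}\mathrm d(t,t_j)^2\,|\hat\mu|(\mathrm dt)\le C_2\,\sigma_0s_0\lambda/n^2$,
3. $|\hat\mu|(F)\le C_2\,\sigma_0s_0\lambda$.

For an atomic $\hat\mu$, these are the three bounds of [4, Theorem 2].

## 2.4 A partition of unity

**Proposition 3.** *Let $m\ge12$ be an integer, and let $t_1,\dots,t_s\in\mathbb T$ be at mutual distances at least $1/m$. There are trigonometric polynomials $K_1,\dots,K_s$ of degree at most $1.256\,m+1$ such that*
$$K_j\ge0,\qquad K_j(t_j)=1,\qquad \sum_jK_j\le1 .$$

For any phases $v_j$, the polynomial $\sum_jv_jK_j$ interpolates them and has modulus at most one. The gap between $1.256$ and $1.26$ leaves a fixed fraction of the bandwidth unused, and we spend it on localizing the $K_j$.

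# Reading guide

Section A deduces Theorem 1 from two lemmas, and Section B reads Theorem 2 off the same inequality. The first lemma is deterministic and is proved in Section C, together with Proposition 3. The second collects Gaussian tail bounds and is proved in Section D.

# A Proof of Theorem 1

## A.1 Preliminary lemmas

Set
$$R=\lceil f_c/2000\rceil+1,\qquad \rho(t)=R\,\mathrm d(t,S),\qquad \omega=\frac{\rho^2}{1+\rho^2}.$$
Note that $R\ge2$ and $R\ge n/4000$.

**Lemma 4.** *Under Assumption 2, there are non-negative trigonometric polynomials $P_1,\dots,P_{s_0}$ of degree at most $f_c$ such that*
$$P_j(t_i)=\mathbb 1_{i=j},\qquad \int_{\mathbb T}P_j\le\frac1R,\qquad\sum_jP_j\le1-\omega .$$

Let $\kappa=10^5$, so that $\kappa!\ge(\kappa/e)^\kappa\ge(4000\pi\sqrt6)^\kappa$. Let $\mathcal V$ be the space of $c\in\mathbb C^n$ such that $\mathcal F_n^*(c)$ and its first $\kappa-1$ derivatives vanish on $S$. Its complex codimension is at most $\kappa s_0$. Decompose
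$$\varepsilon=\varepsilon'+\varepsilon'',\qquad\varepsilon'\in\mathcal V,\quad\varepsilon''\perp\mathcal V,$$
and put $\sigma_\varepsilon=\|\varepsilon\|_2/\sqrt n$.

**Lemma 5.** *If $n\lambda^2\ge8\log n$, then with probability at least $1-129/n$ the following all hold:*

(a) $1.3\,\sigma_0\le\sigma_\varepsilon\le1.5\,\sigma_0$;

(b) $\|\mathcal F_n^*(\varepsilon)\|_\infty\le\frac34n\lambda\sigma_0$ *and* $\|\mathcal F_n^*(\varepsilon')\|_\infty\le\frac34n\lambda\sigma_0$;

(c) $\|\varepsilon''\|_2^2\le\kappa s_0\,n\lambda^2\sigma_0^2$.

From now on we work on this event, and we write $h=\mathcal F_n(\hat\mu-\mu^0)$.

## A.2 Control of $\hat\sigma$

This step is a variant of [14, Lemma 3.1]. Minimizing (1) in $\sigma$ gives $\hat\sigma=\|\varepsilon-h\|_2/\sqrt n$. Comparing the optimal value with the value at $(\mu^0,\sigma_\varepsilon)$ gives
$$\hat\sigma+\lambda\|\hat\mu\|_{\rm TV}\le\sigma_\varepsilon+\lambda\|\mu^0\|_{\rm TV}.\tag{2}$$
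In particular $\hat\sigma\le1.6\,\sigma_0$. Put $b=\frac34\sigma_0$. By Cauchy–Schwarz, (b) and (2),
$$\sigma_\varepsilon\hat\sigma\ge\frac{\langle\varepsilon,\varepsilon-h\rangle}n\ge\sigma_\varepsilon^2-b\lambda\big(\|\hat\mu\|_{\rm TV}+\|\mu^0\|_{\rm TV}\big)\ge\sigma_\varepsilon^2-b\big(\sigma_\varepsilon-\hat\sigma+2\lambda\|\mu^0\|_{\rm TV}\big).$$
Hence $(\sigma_\varepsilon-b)(\sigma_\varepsilon-\hat\sigma)\le0.15\,\sigma_0^2$. Since $\sigma_\varepsilon-b\ge0.55\,\sigma_0$, we get $\hat\sigma\ge\sigma_\varepsilon-0.3\,\sigma_0\ge\sigma_0$. Thus $\tau:=n\lambda\hat\sigma$ satisfies
$$n\lambda\sigma_0\le\tau\le1.6\,n\lambda\sigma_0.\tag{3}$$

## A.3 A dual polynomial that carries the noise

Define $c\in\mathbb C^n$ and polynomials $q$, $g$ by
$$q=\mathcal F_n^*(c)=\sum_j\frac{a_j}{|a_j|}P_j,\qquad g=\frac{\mathcal F_n^*(\varepsilon')}\tau .$$
Lemma 4 gives $|q|\le1-\omega$. By Parseval's identity,
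$$\|c\|_2^2=\int|q|^2\le\int\sum_jP_j\le\frac{4000\,s_0}n.\tag{4}$$

We claim that $|g|\le\frac78\omega$. By (b) and (3), $\|g\|_\infty\le\frac34$. This proves the claim where $\rho^2\ge6$, since there $\omega\ge\frac67$. Where $\rho^2\le6$, use Taylor's formula at the nearest spike, Bernstein's inequality and $n\le4000R$:
$$|g|\le\frac34\cdot\frac{(4000\pi\rho)^\kappa}{\kappa!}\le\frac{\rho^2}8\cdot\frac{(4000\pi\sqrt6)^\kappa}{\kappa!}\le\frac{\rho^2}8\le\frac78\,\omega .$$

Therefore $Q=q+g=\mathcal F_n^*(c+\varepsilon'/\tau)$ satisfies $Q(t_j)=a_j/|a_j|$ and $|Q|\le1-\omega/8$. It follows that
$$\langle c+\varepsilon'/\tau,\,h\rangle=\Re\int\overline Q\,\mathrm d(\hat\mu-\mu^0)\le\|\hat\mu\|_{\rm TV}-\|\mu^0\|_{\rm TV}-\frac18\int\omega\,\mathrm d|\hat\mu|.\tag{5}$$

## A.4 Conclusion

Since $\hat\sigma>0$, the measure $\hat\mu$ minimizes $\frac12\|y-\mathcal F_n(\mu)\|_2^2+\tau\|\mu\|_{\rm TV}$. Compare it with $(1-u)\hat\mu+u\mu^0$, use the convexity of the norm, and let $u\downarrow0$. This gives
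$$\tau\big(\|\hat\mu\|_{\rm TV}-\|\mu^0\|_{\rm TV}\big)\le\langle\varepsilon-h,h\rangle .$$
When this is combined with (5), the component $\varepsilon'$ cancels:
$$\|h\|_2^2+\frac\tau8\int\omega\,\mathrm d|\hat\mu|\le\langle\varepsilon''-\tau c,\,h\rangle\le B\,\|h\|_2,\qquad B:=420\,\sigma_0\lambda\sqrt{s_0n}.\tag{6}$$
The last step uses (c), (3), (4) and $\sqrt\kappa+1.6\sqrt{4000}\le420$. Hence $\|h\|_2\le B$, which is Theorem 1 with $C_1=420^2$. ∎

# B Proof of Theorem 2

Since $Bx-x^2\le B^2/4$ for all real $x$, (6) and (3) give
$$\int\omega\,\mathrm d|\hat\mu|\le\frac{2B^2}\tau\le2C_1\,\sigma_0s_0\lambda .$$
On $F$, the function $\omega$ is bounded below by a positive constant depending only on $c_1$. On $N_j$, it is at least an absolute positive multiple of $n^2\mathrm d(t,t_j)^2$. This proves Claim 3. It also proves Claim 2, even after summation over $j$.

For Claim 1, write
$$a_j-\hat\mu(N_j)=\int P_j\,\mathrm d(\mu^0-\hat\mu)+\int(P_j-\mathbb 1_{N_j})\,\mathrm d\hat\mu .$$
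By Cauchy–Schwarz and $0\le P_j\le1$, the first term has modulus at most
$$\|P_j\|_{L^2}\|h\|_2\le B/\sqrt R\le420\sqrt{4000}\,\sigma_0\sqrt{s_0}\,\lambda .$$
Each $t_i$ is an extremum of $P_j$. Bernstein's inequality therefore gives $|P_j-\mathbb 1_{N_j}|\le\frac{\pi^2}2n^2\mathrm d(t,t_i)^2$ on $N_i$. On $F$ this function is at most one. The second term is thus controlled by Claim 3 and the summed form of Claim 2. ∎

# C Construction of the interpolating polynomials

In Sections C.1 to C.3, the points $t_1,\dots,t_s$ and the integer $m$ are those of Proposition 3. We put $z_j=e^{2\pi\imath t_j}$ and $D=\operatorname{diag}(z_1,\dots,z_s)$.

## C.1 Attainable Gram matrices

Call an $s\times s$ matrix $A$ *attainable in degree $d$* if there is a polynomial $p$ of degree at most $d$, whose coefficients are row vectors of some finite length, such that
$$\|p(z)\|_2=1\ \text{ for }|z|=1,\qquad A_{ij}=p(z_i)p(z_j)^*.$$

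Suppose that the identity matrix $I$ is attainable in degree $d$. Then the vectors $p(z_j)$ are orthonormal, and
$$K_j(t)=\big|p(e^{2\pi\imath t})\,p(z_j)^*\big|^2$$
is a non-negative trigonometric polynomial of degree at most $d$ with $K_j(t_j)=1$. Bessel's inequality gives $\sum_jK_j\le1$. So it suffices to attain $I$ in degree at most $1.256\,m+1$.

**Lemma 6.** *If $A$ is attainable in degree $d$ and $0\preceq X\preceq A$, then $A-X+DXD^*$ is attainable in degree $d+1$.*

*Proof.* Let $U$ be the matrix with rows $p(z_j)$, so that $A=UU^*$. Put $M=U^+X(U^+)^*$, where $U^+$ is the pseudo-inverse. Then $0\preceq M\preceq U^+U\preceq I$. Also $UMU^*=X$, because the range of $X$ lies in that of $U$. The required polynomial is
$$\big(p(z)(I-M)^{1/2},\ z\,p(z)M^{1/2}\big).\qquad∎$$

## C.2 Proof of Proposition 3

We start from parabolic weights. Let $w_k=6k(m-k)/(m^3-m)$ for $0\le k\le m$, and $w_k=0$ for all other integers $k$. These weights sum to one. Define
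$$E_k=(z_i^k\bar z_j^k)_{i,j}\succeq0,\qquad G=\sum_kw_kE_k .$$
The polynomial $p(z)=(\sqrt{w_k}\,z^k)_{0\le k<m}$ shows that $G$ is attainable in degree $m-1$.

Let $Y$ be the Hermitian matrix with zero diagonal and
$$Y_{ij}=\frac12\cdot\frac{1+z_i\bar z_j}{1-z_i\bar z_j}\,G_{ij}\qquad(i\ne j).$$
Let $\mathcal A(X)=\frac12(X+DXD^*)$. This linear map preserves $\preceq$, fixes $I$, and commutes with $X\mapsto DXD^*$. Comparing entries gives
$$Y-DYD^*=\mathcal A(G-I).\tag{7}$$

The separation of the points enters only through the next lemma, which is proved in Section C.3.

**Lemma 7.** *One has $\pm6Y\preceq mG$ and $\pm10Y\preceq mI$.*

For $0\le\alpha\le1$, set $H_\alpha=\alpha G+(1-\alpha)I$. Lemma 7 gives $\pm(10-4\alpha)Y\preceq mH_\alpha$. Take
$$\beta=\min\{\alpha,\ (5-2\alpha)/m\},\qquad X=\tfrac12H_\alpha+\beta Y .$$
Then $0\preceq X\preceq H_\alpha$. By (7),
$$H_\alpha-X+DXD^*=\mathcal A(H_\alpha)-\beta\,\mathcal A(G-I)=\mathcal A(H_{\alpha-\beta}).$$
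Now apply Lemma 6 to $\mathcal A^l(H_\alpha)$ and $\mathcal A^l(X)$. If $\mathcal A^l(H_\alpha)$ is attainable in degree $d$, then $\mathcal A^{l+1}(H_{\alpha-\beta})$ is attainable in degree $d+1$.

Start from $l=0$ and $\alpha=1$, and iterate. Each step either reaches $\alpha=0$ or multiplies $5-2\alpha$ by $1+2/m$. This quantity starts at $3$ and equals $5$ when $\alpha=0$. The number of steps is therefore at most
$$\Big\lceil\frac{\log(5/3)}{\log(1+2/m)}\Big\rceil\le\frac{m+2}2\log\frac53+1\le0.256\,m+2 .$$
The final matrix is $\mathcal A^l(H_0)=I$, and the final degree is at most $1.256\,m+1$. ∎

## C.3 Proof of Lemma 7

We write $Y+\frac m6G$ and $Y+\frac m{10}I$ as combinations of the $E_k$ with non-negative coefficients.

**Beurling's functions.** Let $\Lambda(x)=\big(\frac{\sin\pi x}{\pi x}\big)^2$. Its Fourier transform is $(1-|\nu|)_+$, and $\sum_{l\in\mathbb Z}\Lambda(x-l)=1$. For $0\le\theta\le\frac12$, define
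$$L_\theta(x)=(\theta+x)\Lambda(x)+\sum_{l\ge1}\Lambda(x-l).$$
The series converges boundedly, so the distributional Fourier transform of $L_\theta$ is supported in $[-1,1]$. For $u>-1$, put $\psi(u)=\sum_{l\ge1}(u+l)^{-2}$. Then
$$L_\theta(-u)=\Lambda(u)\big[\theta-u+u^2\psi(u)\big],\qquad1-L_\theta(u)=\Lambda(u)\big[1-\theta-u+u^2\psi(u)\big].$$
In particular $L_{1/2}(x)+L_{1/2}(-x)=1$.

The midpoint and trapezoid rules for the convex function $x^{-2}$ give
$$\psi(u)\le\frac1{u+1/2}\quad(u\ge0),\qquad\psi(u)\ge\frac1{1+u}+\frac1{2(1+u)^2}\quad(u>-1).$$
Hence both brackets stay bounded as $u\to\infty$, so that $L_\theta(x)-\mathbb 1_{x>0}=O(x^{-2})$. Moreover,
$$L_\theta(-u)\le\Lambda(u)\Big[\theta-\frac u{1+2u}\Big]\qquad(u\ge0),\tag{8}$$
$$1-L_\theta(u)\ge\Lambda(u)\Big[\frac12-\theta+\frac1{2(1+u)^2}\Big]\qquad(u>-1).\tag{9}$$

**A formula for $Y$.** Let $f$ be a difference of translates of two functions $L_\theta$. It is continuous and $O(x^{-2})$, so $\hat f$ is continuous and vanishes outside $(-1,1)$. Poisson summation gives
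$$\sum_{k\in\mathbb Z}f(k/m)e^{2\pi\imath kt}=m\sum_{l\in\mathbb Z}\hat f\big(m(l-t)\big).$$
This vanishes when $\mathrm d(t,0)\ge1/m$, and equals $m\int f$ at $t=0$. Therefore
$$\sum_{k\in\mathbb Z}f(k/m)E_k=m\Big(\int_{\mathbb R}f\Big)I.\tag{10}$$

Let $W_k=\sum_{l<k}w_l+\frac12w_k$. We claim that for every real $\xi$,
$$\sum_{k\in\mathbb Z}\big(W_k-L_\theta(k/m-\xi)\big)E_k=Y+m(\xi-\theta)I.\tag{11}$$
First take $\xi=\theta=\frac12$, and call the coefficients $\phi_k$. They are summable and satisfy $\phi_{m-k}=-\phi_k$, so the diagonal of the left side vanishes. Let $i\ne j$ and $\zeta=z_i\bar z_j$. Applying (10) to $L_{1/2}(x-\frac12)-L_{1/2}(x-\frac12-\frac1m)$ gives
$$(1-\zeta)\sum_k\phi_k\zeta^k=\sum_k(W_k-W_{k-1})\zeta^k=\frac{1+\zeta}2\,G_{ij}.$$
This proves (11) in that case. For the general case, apply (10) to $L_{1/2}(x-\frac12)-L_\theta(x-\xi)$, whose integral is $(\xi-\frac12)+(\frac12-\theta)$.

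Taking $(\xi,\theta)=(0,0)$ and $(\xi,\theta)=(\frac15,\frac1{10})$ in (11) yields
$$Y+\frac m6G=\sum_k\Big(W_k+\frac m6w_k-L_0\big(\tfrac km\big)\Big)E_k,\qquad Y+\frac m{10}I=\sum_k\Big(W_k-L_{1/10}\big(\tfrac km-\tfrac15\big)\Big)E_k.\tag{12}$$

**The coefficients in (12) are non-negative.** For $k<0$ we have $W_k=w_k=0$, and (8) applies. For $k>m$ we have $W_k=1$ and $w_k=0$, and (9) applies.

Now let $x=k/m\in[0,1]$ and $\eta=m^2/(m^2-1)$. Direct summation gives
$$W_k=x-\eta\,x(1-x)(1-2x),\qquad\frac m6w_k=\eta\,x(1-x).$$
Since $m\ge12$, we have $0\le(\eta-1)/4\le0.002$. It follows that
$$W_k+\frac m6w_k\ge x+2x^2-2x^3,\qquad W_k\ge3x^2-2x^3-0.002.\tag{13}$$
For $|u|\le1$, Euler's product for the sine gives
$$\Lambda(u)\ge(1-u^2)^2\Big(1-2u^2\sum_{l\ge2}l^{-2}\Big)\ge(1-u^2)^2(1-1.3u^2).$$
So for $-1<u\le1$, inequality (9) implies
$$1-L_\theta(u)\ge(1-1.3u^2)\Big[\big(\tfrac12-\theta\big)(1-u^2)^2+\tfrac12(1-u)^2\Big].\tag{14}$$

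*First sum.* For $\theta=0$ and $u=x$, the bracket in (14) equals $(1-x)(1-\frac12x^2-\frac12x^3)$. Therefore
$$x+2x^2-2x^3-L_0(x)\ge(1-x)\,x^2\,\big(0.2-0.5x+0.65x^2+0.65x^3\big).$$
The right side is non-negative, because $0.2-0.5x+0.65x^2$ has negative discriminant.

*Second sum.* Take $\theta=\frac1{10}$ and $u=x-\frac15\in[-\frac15,\frac45]$. Expanding (14) and using $u^2\le0.64$,
$$\begin{aligned}L_{1/10}(u)&\le0.1+u+1.47u^2-1.3u^3-0.79u^4+0.52u^6\\&\le0.1+u+1.47u^2-1.3u^3-0.45u^4 .\end{aligned}$$
Also $3x^2-2x^3=0.104+0.96u+1.8u^2-2u^3$. Hence
$$1000\big(3x^2-2x^3-L_{1/10}(u)\big)\ge450u^4-700u^3+330u^2-40u+4 .$$
For $u\le0$ the right side is at least $4$. For $u\ge0$ it is at least $2$, since it equals
$$2(15u^2-12u+1)^2+2u(10u^2-9u+4)+2$$
and $10u^2-9u+4>0$.

Together with (13), this shows that all the coefficients in (12) are non-negative. Thus $-6Y\preceq mG$ and $-10Y\preceq mI$.

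**The other sign.** The map $X\mapsto D^m\overline XD^{-m}$, where the bar denotes entrywise conjugation, preserves $\preceq$ and fixes $I$. Since $w_{m-k}=w_k$, it fixes $G$ and sends $Y$ to $-Y$. This gives the two remaining inequalities. ∎

## C.4 Proof of Lemma 4

Apply Proposition 3 with $m=\lceil f_c/1.26\rceil$. Since $f_c\ge10^3$, the degree of each $K_j$ is at most
$$1.256\,(f_c/1.26+1)+1\le f_c-f_c/2000 .$$
Being an integer, it is at most $f_c-(R-1)$.

The Fejér kernel $\Psi(t)=\big(\frac{\sin\pi Rt}{R\sin\pi t}\big)^2$ has degree $R-1$, integral $1/R$, and $\Psi(0)=1$. For $|t|\le\frac12$ and $u=R^2t^2$, it satisfies $\Psi(t)\le1/(1+u)$. Indeed, if $u\ge1$, then $\Psi(t)\le1/(4u)$. If $u<1$, Euler's product and $R\ge2$ give
$$\sqrt{\Psi(t)}\le\frac{1-R^2t^2}{1-t^2}\le1-\tfrac34u\le\frac1{1+\frac34u}.$$

Set $P_j(t)=K_j(t)\Psi(t-t_j)$, which has degree at most $f_c$. Proposition 3 forces $0\le K_j\le1$ and $K_j(t_i)=\mathbb 1_{i=j}$, which gives the first two properties. Finally,
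$$\sum_jP_j(t)\le\max_j\Psi(t-t_j)\le\frac1{1+\rho(t)^2}=1-\omega(t).\qquad∎$$

# D Statistical analysis

*Proof of Lemma 5.* (a) The variable $\sigma_\varepsilon^2/\sigma_0^2$ has mean $2$ and variance $4/n$. By Chebyshev's inequality, it lies in $[1.75,\,2.25]$ except with probability $64/n$.

(b) Let $f=\mathcal F_n^*(\Pi\varepsilon)$, where $\Pi$ is the identity or the orthogonal projector on $\mathcal V$. For fixed $t$, the real and imaginary parts of $f(t)$ are independent centered Gaussians with a common variance, at most $n\sigma_0^2$. Hence
$$\mathbb P\big\{|f(t)|>n\lambda\sigma_0/\sqrt2\big\}\le e^{-n\lambda^2/4}\le n^{-2}.$$
Take a union bound over $32n$ equispaced points and the two choices of $\Pi$, at a total cost of $64/n$. By Bernstein's inequality, the maximum of $|f|$ over these points is at least $(1-\pi/64)\|f\|_\infty$. It remains to note that $1/\sqrt2\le\frac34(1-\pi/64)$.

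(c) The variable $Z=\|\varepsilon''\|_2^2/\sigma_0^2$ is chi-squared with at most $2\kappa s_0$ degrees of freedom, so $\mathbb E\,e^{Z/4}\le2^{\kappa s_0}$. Markov's inequality gives
$$\mathbb P\{Z>\kappa s_0n\lambda^2\}\le(2/n^2)^{\kappa s_0}\le1/n .$$

The three failure probabilities add up to $129/n$. ∎
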